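# Explicit higher-order MDS codes in polynomial time, by twisting

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed $\ell$ and every characteristic, we construct $[n,k]$-MDS$(\ell)$ codes deterministically in polynomial time, over fields of size $n^{O_\ell(\min(k,n-k))}$. At constant rate, the best earlier deterministic constructions needed fields of size $2^{\text{quasi-poly}(n)}$ for $\ell=3$ and of doubly exponential size for $\ell\ge4$. As consequences, we construct in polynomial time codes that exactly attain the generalized Singleton bound for any fixed list size, and maximally recoverable tensor codes with a fixed number of rows and one parity check per column. The construction develops the twisted Reed–Solomon codes of Beelen, Puchinger and Rosenkilde.

## 1. Introduction

For a $k\times n$ matrix $G$ and $A\subseteq[n]$, let $G_A$ be the span of the columns indexed by $A$. The code generated by $G$ is **MDS$(\ell)$** if every intersection $G_{A_1}\cap\dots\cap G_{A_\ell}$ has the same dimension as it has for a generic matrix. MDS$(2)$ is the ordinary MDS property.

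Brakensiek, Gopi and Makam [2] introduced these codes, and Roth [3] independently introduced the dual notion. They are equivalent to certain maximally recoverable tensor codes [2], and dual to optimally list-decodable codes [4]. Constructing them explicitly is an open problem, posed for example in [5].

### Previous results

Put $k_*=\min(k,n-k)$. MDS$(\ell)$ codes exist, non-explicitly, over fields of size $n^{O(\ell k_*)}$ [2, 4]. For $\ell\ge3$, the field must have at least $\binom{n-2}{k-1}-1$ elements [5]. The known deterministic constructions for general $k$ are far from these bounds.

| Order | Field size | Source |
|---|---|---|
| $\ell=3$; $\ell=4$ | $2^{k^n}$; $2^{(3k)^n}$ | Shangguan–Tamo [6] |
| $\ell=3$ | $O(n^{k^{2k}})$ | Roth [3] |
| any $\ell$ | $n^{(\ell k)^{O(\ell k)}}$ | Brakensiek–Dhar–Gopi [5] |
| $\ell=3$ | $(nk)^{\text{quasi-poly}(nk)}$ | Chatterjee–Ghosh–Guo–Gurjar–Raj–Zhang [7] |
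| **any fixed $\ell$** | $n^{O_\ell(k_*)}$ | **this paper** |

At constant rate, none of the earlier bounds allows even one field element to be written down in polynomial time. Better bounds are known for $\ell=3$ and $k\le5$ [5, 8].

Explicit codes are also known that come within a fixed gap $\varepsilon>0$ of optimal list decodability. They include folded Reed–Solomon codes (Chen and Zhang [9]) and the Reed–Solomon codes of Alrabiah, Goyal and Guruswami [10]. As noted in [7], such fixed-gap guarantees do not give the exact property, even for $\ell=3$.

### New results

**Theorem 1.** For every $\ell\ge2$ there are constants $h(\ell)$ and $c(\ell)$ with the following property. For all $1\le k<n$ and every prime power $q\ge n+h(\ell)$, the code defined in Section 2 is an $[n,k]$-MDS$(\ell)$ code over the field of size
$$q^{\,c(\ell)\,\min(k,\,n-k)}.$$
A generator matrix can be computed deterministically in time polynomial in $n$, $c(\ell)$, $\log q$ and the characteristic. The exponent of this polynomial is an absolute constant.

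A code is MDS$(L+1)$ if and only if its dual has the property in (a) below [4]. The tensor product of a code $C$ with the $[\ell,\ell-1]$ parity code is maximally recoverable if and only if $C$ is MDS$(\ell)$ [2]. Theorem 1 therefore gives the following.

**Corollary 2.** Fix the characteristic. The following can be constructed deterministically in time polynomial in $n$.

(a) For fixed $L$: an $[n,k]$ linear code over a field of size $n^{O_L(k_*)}$ that exactly attains the average-radius generalized Singleton bound. That is, for $1\le t\le L$, every word $y$ and all distinct codewords $c_0,\dots,c_t$ satisfy $\sum_{s=0}^t d_H(c_s,y)>t(n-k)$.

(b) For fixed $\ell$: a maximally recoverable $\ell\times n$ tensor code with one parity check per column and $b$ per row, over a field of size $n^{O_\ell(\min(b,n-b))}$.

Take $\ell\ge3$ and $q=O_\ell(n)$. By the lower bound of [5], the logarithm of our field size is optimal up to a factor $O_{\ell,\varepsilon}(1)$ when $2\le k_*\le n^{1-\varepsilon}$. At constant rate it is optimal up to a factor $O_\ell(\log n)$.

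**Limitations.** The constant $c(\ell)=2^{2^{O(\ell)}}$ is large and not optimized. Brakensiek, Dhar and Gopi [5] ask for the exponent $(\ell-1)k$; we obtain the linear dependence on $k$, but not the constant $\ell-1$. Unlike [7], we do not claim that our codes are Reed–Solomon codes.

### Method and credits

Twisted Reed–Solomon codes [1] use evaluation points in a subfield. They allow monomials of degree $k$ and above, and restore dimension $k$ through linear relations, called *twists*, with coefficients $\eta$ in an extension field. Each relevant determinant is a nonzero polynomial in $\eta$ of small individual degree. It therefore cannot vanish when $\eta$ is chosen from a suitable tower of fields.

We apply this idea to the MDS$(\ell)$ determinants. There are two difficulties.

1. Each independent twist multiplies the extension degree, so we can afford very few. We take almost all of our relations from a single Frobenius orbit. This already gives the desired behaviour up to an additive error $O_\ell(1)$ (Section 3).
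2. In [1], the determinants are nonzero because the untwisted code is MDS. We have no such starting point. Instead we show that $O_\ell(1)$ independent twists, supported on $O_\ell(1)$ extra coordinates, remove the remaining error (Sections 4 and 5).

The determinant in Section 3 is modelled on the folded Wronskian of Guruswami and Kopparty [11]. Applying Frobenius to polynomials evaluated in a subfield follows Guruswami and Xing [12]. Lemma 5 uses a partition argument like the one in [9]. The proof of Proposition 8 combines the merging of tight sets from the GM-MDS theorem [13] with a version of Lovász's argument on generic hyperplane sections [14].

We use the following characterization.

**Theorem 3** ([4], in the form stated in [5, Section 2]). A $k\times n$ matrix $G$ is MDS$(\ell)$ if and only if $G_{A_1}\cap\dots\cap G_{A_\ell}=0$ for all $A_1,\dots,A_\ell\subseteq[n]$ such that $|A_s|\le k$, $\sum_s|A_s|=(\ell-1)k$, and
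$$\sum_{a=1}^{v}\Big|\bigcap_{s\in P_a}A_s\Big|\le (v-1)k\quad\text{for every partition }P_1,\dots,P_v\text{ of }[\ell].$$

We also use the following elementary fact repeatedly.

> $(*)$ If a square polynomial matrix $M(x)$ has corank at least $c$ at $x=a$, then $(x-a)^c$ divides $\det M(x)$.

## 2. The construction

**Parameters.** Set
$$D=2^\ell,\qquad e_0=D\ell^2,\qquad r=De_0,\qquad h=2\ell^2r,$$
$$m=3D^2\ell^4k_*,\qquad d=2D\ell^2m.$$
The first four depend only on $\ell$.

**Fields and points.** Choose distinct $\alpha_1,\dots,\alpha_{n+h}\in\mathbb F_q$. We call the last $h$ of them *hooks*. Let $z$ have degree $d$ over $\mathbb F_q$, and let $w$ have degree $D+1$ over $\mathbb F_q(z)$. Put
$$K=\mathbb F_q(z,w),\qquad z_j=z^{q^j},\qquad w_j=w^{q^j}.$$
Since $d\ge Dm$, the points $z_0,\dots,z_{Dm-1}$ are distinct. None of them lies in $\mathbb F_q$.

**The Frobenius orbit of relations.** For $e\ge-e_0$, let $V_e$ be the $K$-space of polynomials $F(x,y)=\sum_{b=0}^{D-1}F_b(x)y^b$ such that
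$$\deg F_0<k+m+e,\qquad \deg F_b<m+e\quad(b\ge1),$$
$$F(z_j,w_j)=0\quad(0\le j<Dm).$$
Write $F[i]=F_0(\alpha_i)$ and $V=V_{e_0}$. Counting equations gives $\dim V\ge k+r$.

**The independent twists.** Let $\eta=(\eta_{aj})$ be an $r\times h$ matrix over an extension field $\Omega$ of $K$. Define
$$\mathcal P_\eta=\Big\{F\in V\otimes_K\Omega:\ \sum_{j=1}^h\eta_{aj}F[n+j]=0\ \text{ for }a=1,\dots,r\Big\}.$$
Then $\dim\mathcal P_\eta\ge k$.

**The code.** Let $\theta$ have degree $\ell^{rh}$ over $K$. Let $\eta^*$ be the $r\times h$ matrix whose entries, in any fixed order, are $\theta^{\ell^\nu}$ for $0\le\nu<rh$. Our code is
$$C=\{(F[1],\dots,F[n]):F\in\mathcal P_{\eta^*}\}\subseteq K(\theta)^n.$$
The degree of $K(\theta)$ over $\mathbb F_q$ is $d(D+1)\ell^{rh}=c(\ell)k_*$, where $c(\ell)=6D^3(D+1)\ell^{rh+6}$.

## 3. A rank inequality from the Frobenius orbit

We view $F\in V_e\otimes\mathbb F_q^N$ as a tuple $(F_0,\dots,F_{D-1})$ of vectors in $K[x]^N$. Linear maps over $\mathbb F_q$ are extended to larger fields without change of notation.

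**Lemma 4.** Let $N\le\ell^2$ and $|e|\le e_0$. Let $\pi_1,\dots,\pi_{n+h}$ be $\mathbb F_q$-linear maps on $\mathbb F_q^N$. Assume that at most $D$ distinct nonzero maps occur among them, and that $\pi_i$ is injective for at least $k-\ell k_*$ indices $i$.

Suppose that $0\ne F\in V_e\otimes\mathbb F_q^N$ satisfies $\pi_i(F[i])=0$ for all $i$. Then there is a subspace $Z\subseteq\mathbb F_q(x)^N$ of dimension $\zeta\ge1$, whose $K(x)$-span contains every $F_b$, such that
$$\sum_{i=1}^{n+h}\operatorname{rank}(\pi_i|_Z)\le\zeta\,\big(k+De+D(\zeta-1)-1\big).\tag{1}$$

**Proof.**

*Step 0: removing common zeros.* Let $\kappa=\min(k,\ell k_*)$. Choose a set $J$ of $k-\kappa$ indices with $\pi_i$ injective. Then $\Pi=\prod_{i\in J}(x-\alpha_i)$ divides $F_0$. Consider the column vector
$$g=(F_0/\Pi,F_1,\dots,F_{D-1})\in(K[x]^N)^D.$$
Its block $g_0$ has degree less than $\kappa+m+e\le2m$. Its other blocks have degree less than $m+e$.

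For a tuple of blocks $v=(v_0,\dots,v_{D-1})$, put
$$\omega_j(v)=\Pi(z_j)v_0+\sum_{b\ge1}w_j^bv_b.$$
Then $\omega_j(g(z_j))=0$ for $0\le j<Dm$, and $\pi_i(g_0(\alpha_i))=0$ for $i\notin J$.

*Step 1: the span of the conjugates.* Let $\tau$ raise coefficients to the $q$-th power and fix $x$. Let $\rho$ be maximal such that the columns of
$$Y=(g\mid\tau g\mid\dots\mid\tau^{\rho-1}g)$$
are independent over $K(x)$. Their span $S$ is $\tau$-stable, and $1\le\rho\le DN$. Write $Y_0,\dots,Y_{D-1}$ for the row blocks of $Y$. Applying powers of $\tau$ to the equations for $g$ gives
$$\omega_j(Y(z_j))=0\quad(\rho-1\le j<Dm),\qquad \pi_iY_0(\alpha_i)=0\quad(i\notin J).\tag{2}$$

Expand $g$ in a basis of $K$ over $\mathbb F_q$. The Moore matrix of that basis is invertible, so the resulting components in $\mathbb F_q[x]^{DN}$ have the same span $S$ as the conjugates of $g$. Choose $\rho$ components that form a basis of $S$. They are the columns of a matrix $X$ over $\mathbb F_q[x]$, with row blocks $X_b$ and entries of degree less than $2m$.

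A determinant of order at most $D\ell^2$ formed from entries of $X$ has coefficients in $\mathbb F_q$ and degree less than $d$. Hence:

> $(**)$ If such a determinant is nonzero, then it is nonzero at every $z_j$.

Let $\zeta=\operatorname{rank}\omega_0(X(z))$, so $\zeta\le N$. Applying $\tau^j$ shows that every $\omega_j(X(z_j))$ has rank $\zeta$.

Choose a set $I$ of $\rho$ rows with $\det X_I\ne0$. Then $Y=XX_I^{-1}Y_I$ and $\det Y_I\neq0$. By $(**)$, this identity can be evaluated at $z_j$. So by (2), $Y_I(z_j)$ has corank at least $\zeta$ for $\rho-1\le j<Dm$. At most $N$ rows of $I$ lie in block $0$, and $(*)$ gives
$$\zeta(Dm-\rho+1)\le\deg\det Y_I\le\rho(m+e)+N\kappa.$$
Therefore
$$(D\zeta-\rho)\,m\le\zeta\rho+\rho e_0+N\kappa\le D\ell^4+D^2\ell^4+\ell^3k_*<m.$$
Since $D\zeta-\rho$ is an integer, $D\zeta\le\rho$.

*Step 2: the span is a product.* Let $S_z\subseteq(K^N)^D$ be the column space of $X(z)$. By $(**)$ it has dimension $\rho$.

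Let $w^{(0)}=w,w^{(1)},\dots,w^{(D)}$ be the conjugates of $w$ over $\mathbb F_q(z)$. Define $\omega^{(a)}$ like $\omega_0$, with $w^{(a)}$ in place of $w$. Both $X(z)$ and $\Pi(z)$ are defined over $\mathbb F_q(z)$, so each space $Z_a=\omega^{(a)}(S_z)$ has dimension $\zeta$.

Since $\Pi(z)\ne0$, the Vandermonde determinant shows that any $D$ of the $D+1$ vectors
$$\big(\Pi(z),\,w^{(a)},\dots,(w^{(a)})^{D-1}\big)$$
are independent. Thus $(\omega^{(1)},\dots,\omega^{(D)})$ is invertible and embeds $S_z$ in $Z_1\times\dots\times Z_D$. Since $\rho\ge D\zeta$, this embedding is onto and $\rho=D\zeta$. In particular $\zeta\ge1$.

The same independence shows that $\omega^{(0)}=\sum_{a\ge1}\gamma_a\omega^{(a)}$ with every $\gamma_a\ne0$. Hence $Z_0=Z_1+\dots+Z_D$. These spaces all have dimension $\zeta$, so they are equal. Each block of a vector $v$ is a scalar combination of the $\omega^{(a)}(v)$, and so $S_z=Z_0^D$.

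It follows that the $N\times D\rho$ matrix $(X_0\mid\dots\mid X_{D-1})$ has rank $\zeta$ at $x=z$. By $(**)$, it has rank $\zeta$ over $\mathbb F_q(x)$. Let $Z$ be its column space. The $K(x)$-span of $Z$ contains the columns of every $Y_b$, and hence every $F_b$.

*Step 3: the sharp degree count.* The module $Z\cap\mathbb F_q[x]^N$ is a direct summand of $\mathbb F_q[x]^N$. It therefore has an $N\times\zeta$ basis matrix $B$ with a polynomial left inverse. So $Y_b=BU_b$ with $U_b\in K[x]^{\zeta\times\rho}$. Stacking the $U_b$ gives a $\rho\times\rho$ matrix $U$, which is nonsingular because $Y$ has rank $\rho$.

Let $\beta$ be a $\zeta\times\zeta$ minor of $B$ of largest degree, and call that degree $\chi$. Then $\beta^D\det U$ is a minor of $Y$ that uses $\zeta$ rows from each block. Thus
$$D\chi+\deg\det U\le D\zeta(m+e-1)+\zeta\kappa.$$

By (2) and the injectivity of $B(z_j)$, the matrix $U(z_j)$ has corank at least $\zeta$ for $\rho-1\le j<Dm$. Also by (2), $U(\alpha_i)$ has corank at least $\operatorname{rank}\pi_iB(\alpha_i)$ for $i\notin J$. So $(*)$ gives
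$$\deg\det U\ge\zeta(Dm-D\zeta+1)+\sum_{i\notin J}\operatorname{rank}\pi_iB(\alpha_i).$$
Combining the two bounds,
$$D\chi+\sum_{i\notin J}\operatorname{rank}\pi_iB(\alpha_i)\le\zeta\big(\kappa+De+D(\zeta-1)-1\big).\tag{3}$$

It remains to compare these ranks with the ranks on $Z$. Fix one of the nonzero maps $\pi$, and let $c=\operatorname{rank}(\pi|_Z)$. Take $c$ rows of $\pi$ that are independent on $Z$. Complete them with coordinate functionals to a matrix $Q\in\mathbb F_q^{\zeta\times N}$ with $\det QB\ne0$.

By the Cauchy–Binet formula, $\deg\det QB\le\chi$. The corank of $QB(\alpha_i)$ is at least $c-\operatorname{rank}\pi B(\alpha_i)$. Hence, by $(*)$,
$$\sum_{i\notin J:\ \pi_i=\pi}\big(c-\operatorname{rank}\pi B(\alpha_i)\big)\le\chi.$$
There are at most $D$ such maps $\pi$. So the left side of (3) is at least $\sum_{i\notin J}\operatorname{rank}(\pi_i|_Z)$. The indices in $J$ contribute a further $\zeta(k-\kappa)$, which gives (1). ∎

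## 4. Relations before the final twists

Let $A_1,\dots,A_t\subseteq[n]$, with $t\le\ell$ and all $|A_s|\le k$. For nonempty $P\subseteq[t]$, write
$$\delta_s=k-|A_s|,\qquad\delta(P)=\sum_{s\in P}\delta_s,\qquad A_P=\bigcap_{s\in P}A_s.$$
Call the family **admissible** if
$$\delta(P)\le k-|A_P|\quad\text{for every nonempty }P\subseteq[t].\tag{4}$$
Call $P$ *tight* if equality holds in (4). Singletons are always tight. Call an admissible family **tight** if $t\ge2$ and $[t]$ is tight.

A **relation** for the family, in one of our spaces of polynomials, is a tuple $u=(u_1,\dots,u_t)$ of elements of that space such that
$$\sum_su_s=0,\qquad u_s[i]=0\quad\text{for all }i\in A_s.$$
Our goal is to show that tight families have no nonzero relation in $\mathcal P_{\eta^*}$.

For the rest of this section, fix a tight family. Put $L=t-1$ and $H=\{v\in\mathbb F_q^t:\sum_sv_s=0\}$. For $i\le n$, let $T_i=\{s:i\in A_s\}$, and let $\pi_i:H\to\mathbb F_q^{T_i}$ be the coordinate projection. The space of relations in $V_e$ is
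$$\mathcal R_e=\{u\in V_e\otimes H:\ \pi_i(u[i])=0\text{ for all }i\le n\}.$$

Since $\operatorname{rank}\pi_i=\min(|T_i|,L)$, tightness gives
$$\sum_{i\le n}\operatorname{rank}\pi_i=\sum_s|A_s|-|A_{[t]}|=Lk.\tag{5}$$
Thus at most $L(n-k)$ of the $\pi_i$ fail to be injective. It follows that at least $k-\ell k_*$ of them are injective (this is vacuous when $k_*=k$). Also, at most $D-1$ distinct nonzero maps occur. So these maps satisfy the hypotheses of Lemma 4, with room for one more map at the hooks.

**Lemma 5.** Let $E$ be any extension field of $\mathbb F_q$. Every subspace $Z\subseteq H\otimes E$ satisfies
$$\sum_{i\le n}\operatorname{rank}(\pi_i|_Z)\ge k\dim Z.$$
The same holds for subspaces of $H^t\otimes E$ and the maps $\pi_i^{\oplus t}$.

**Proof.** Let $\zeta=\dim Z$ and $\Lambda=Z^\perp\subseteq E^t$. Then
$$\operatorname{rank}(\pi_i|_Z)=|T_i|-\dim(\Lambda\cap E^{T_i}).$$

The coordinate functionals $\xi_1,\dots,\xi_t$ span $\Lambda^*$. None is zero, because $\Lambda$ contains the all-ones vector. Choose an ordered basis of $\Lambda^*$ from among them. Put $s$ in $P_a$ if $\xi_s$ lies in the span of the first $a$ basis elements but not of the first $a-1$. This partitions $[t]$ into $t-\zeta$ nonempty parts, and functionals taken from distinct parts are independent.

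The space $\Lambda\cap E^{T_i}$ is the common kernel of the $\xi_s$ with $s\notin T_i$. Its dimension is therefore at most the number of parts contained in $T_i$. Now $P_a\subseteq T_i$ exactly when $i\in A_{P_a}$. Summing over $i$ and using (4),
$$\sum_i\operatorname{rank}(\pi_i|_Z)\ge\sum_s|A_s|-\sum_a|A_{P_a}|\ge tk-\delta([t])-\sum_a\big(k-\delta(P_a)\big)=k\zeta.$$

For $Z\subseteq H^t\otimes E$, take the vectors of $Z$ whose first $a-1$ summands vanish, and let $Z^{(a)}$ be their projection to the $a$-th summand. Then
$$\dim Z=\sum_a\dim Z^{(a)},\qquad\operatorname{rank}(\pi_i^{\oplus t}|_Z)\ge\sum_a\operatorname{rank}(\pi_i|_{Z^{(a)}}).$$
Apply the first statement to each $Z^{(a)}$. ∎

Write $\mathcal R=\mathcal R_{e_0}$ for the space of relations in $V$. It has exactly the expected dimension.

**Lemma 6.** $\dim_K\mathcal R=Lr$.

**Proof.** First, $\mathcal R_{-L}=0$. Otherwise apply Lemma 4 with $e=-L$ and zero maps at the hooks. Since $\zeta\le L$, the right side of (1) is less than $k\zeta$. This contradicts Lemma 5.

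Put $\Delta(e)=\dim\mathcal R_e-DLe$, so that $\Delta(-L)=DL^2$. The space $\mathcal R_e$ is defined by linear conditions on $L(k+Dm+De)$ coefficients. There are $L$ conditions at each of the $Dm$ points $z_j$, and by (5) there are $Lk$ in total at the points $\alpha_i$. These points are distinct, so interpolation shows that the conditions are independent for large $e$. Hence $\Delta(e)=0$ for large $e$.

Map $u\in\mathcal R_e$ to the coefficients of its $D$ blocks in their highest permitted degrees. This map has kernel $\mathcal R_{e-1}$. Its image $M_e$ lies in $H^D\otimes K$, which has dimension $DL$. Therefore
$$\Delta(e)-\Delta(e-1)=\dim M_e-DL\le0.$$
Multiplication by $x$ shows that $M_e\subseteq M_{e+1}$. So once this difference is zero, it stays zero.

Thus the integer $\Delta(e)$ decreases strictly until it reaches its final value $0$. Since $e_0\ge DL^2$, we have $\Delta(e_0)=0$. That is, $\dim\mathcal R=DLe_0=Lr$. ∎

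The next lemma shows that the hooks, although bounded in number, detect every polynomial that can be assembled from entries of relations.

**Lemma 7.** Let $\Omega$ be an extension field of $K$, and let $u^{(1)},\dots,u^{(t)}\in\mathcal R\otimes\Omega$. Put $f=\sum_su^{(s)}_s$. If $f[n+j]=0$ for $j=1,\dots,h$, then $f=0$.

**Proof.** The claim is that two $K$-linear maps on $\mathcal R^t$ have the same kernel. This is preserved by field extension, so we may take $\Omega=K$.

Define $\psi:H^t\to\mathbb F_q$ by $\psi(v^{(1)},\dots,v^{(t)})=\sum_sv^{(s)}_s$. Suppose that $f\ne0$. Apply Lemma 4 to $F=(u^{(1)},\dots,u^{(t)})\in V\otimes H^t$, using $\pi_i^{\oplus t}$ for $i\le n$ and $\psi$ at all $h$ hooks. Here $N=tL\le\ell^2$.

Since $\psi(F)=f\ne0$, the map $\psi$ is nonzero on the resulting space $Z$. Lemma 5 and (1) now give
$$k\zeta+h\le\zeta\big(k+r+D(\zeta-1)-1\big).$$
Hence $h<\ell^2(r+D\ell^2)\le2\ell^2r=h$, a contradiction. ∎

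## 5. The final twists remove all relations

In this section the $\eta_{aj}$ are independent indeterminates, and $\Omega=K(\eta)$. For a tight family, define
$$\Phi(\eta):\mathcal R\otimes\Omega\to H^r\otimes\Omega,\qquad u\mapsto\Big(\sum_{j=1}^h\eta_{aj}\,u[n+j]\Big)_{a=1}^r.$$
Its kernel is the space of relations in $\mathcal P_\eta$. Fix bases over $K$. By Lemma 6, $\Phi(\eta)$ is then a **square** matrix, whose entries are linear forms in $\eta$ over $K$.

**Proposition 8.** No admissible family has a nonzero relation in $\mathcal P_\eta$. In particular, $\det\Phi(\eta)\ne0$ for every tight family.

**Proof.** Take a counterexample with $t$ minimal and, subject to that, with $\sum_s|A_s|$ minimal. Clearly $t\ge2$. Subfamilies of an admissible family are admissible. So by minimality, *every nonzero relation for this family has all its entries nonzero*. Fix a nonzero relation $u$.

*The family is tight.* Suppose that some $P$ with $2\le|P|<t$ is tight. Replace the sets $A_s$, $s\in P$, by the single set $A_P$. Since $k-|A_P|=\delta(P)$, each inequality (4) for the new family is one of those for the old family. Replacing the entries $u_s$, $s\in P$, by their sum gives a nonzero relation for the new family. This contradicts the minimality of $t$.

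Suppose next that $[t]$ is not tight. Then (4) is strict whenever $|P|\ge2$. Some $A_s$ is nonempty, since otherwise $\delta([t])=tk>k$. Delete one element from it. Each $\delta(P)$ grows by at most one and no $|A_P|$ grows, so the family remains admissible. Also, $u$ remains a relation. This contradicts the minimality of $\sum_s|A_s|$.

*Producing a shorter relation.* The family is therefore tight, and $\Phi u=0$. Since $\Phi$ is square, it also has a nonzero left null vector
$$\lambda=(\lambda^{(1)},\dots,\lambda^{(r)}),\qquad\lambda^{(a)}\in(H\otimes\Omega)^*.$$
Differentiate $\Phi u=0$ formally with respect to $\eta_{aj}$, and multiply on the left by $\lambda$. The term containing $\lambda\Phi$ vanishes, leaving
$$0=\lambda\,\frac{\partial\Phi}{\partial\eta_{aj}}\,u=\lambda^{(a)}\big(u[n+j]\big)\qquad\text{for all }a,j.$$

Choose $a$ with $\lambda^{(a)}\ne0$, and write $\lambda^{(a)}(v)=\sum_s\mu_sv_s$. The scalars $\mu_s\in\Omega$ are not all equal, because this functional is nonzero on $H\otimes\Omega$.

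We have shown that $\sum_s\mu_su_s$ vanishes at every hook. Lemma 7, applied with $u^{(s)}=\mu_su$, gives $\sum_s\mu_su_s=0$. Hence
$$\big((\mu_s-\mu_1)\,u_s\big)_{s=1}^t$$
is a relation in $\mathcal P_\eta$. It is nonzero, but its first entry is zero. This is a contradiction. ∎

## 6. Proof of Theorem 1

**Specializing the twists.** Fix a tight family. The variable $\eta_{aj}$ occurs in at most $L\le\ell-1$ rows of $\Phi(\eta)$. So the nonzero polynomial $\det\Phi(\eta)\in K[\eta]$ has degree at most $\ell-1$ in each variable.

Substituting $\eta^*$ sends its distinct monomials to distinct powers $\theta^i$ with $0\le i<\ell^{rh}$. These powers are independent over $K$, so $\det\Phi(\eta^*)\ne0$. Consequently,
$$\text{no tight family has a nonzero relation in }\mathcal P_{\eta^*}.\tag{6}$$

**Dimension.** If $|A|=k$, the family $(\emptyset,A)$ is tight. Any $F\in\mathcal P_{\eta^*}$ with $F[i]=0$ for all $i\in A$ gives a relation $(-F,F)$, so $F=0$ by (6). Since $\dim\mathcal P_{\eta^*}\ge k$, evaluation identifies $\mathcal P_{\eta^*}$ with $C$, and $C$ is an $[n,k]$ MDS code. Let $G$ be a generator matrix.

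**The MDS$(\ell)$ property.** Let $A_1,\dots,A_\ell$ satisfy the conditions of Theorem 3. Then $\delta([\ell])=k$. Apply the partition inequality to the partition consisting of a nonempty set $P$ and the remaining singletons. It gives
$$|A_P|\le\sum_{s\notin P}\delta_s=k-\delta(P).$$
So the family is admissible. Taking $P=[\ell]$ gives $A_{[\ell]}=\emptyset$, so the family is tight.

The annihilator $G_{A_s}^\perp$ consists of the messages whose codewords vanish on $A_s$, and it has dimension $\delta_s$. By (6), the sum of these annihilators is direct. It therefore has dimension $\delta([\ell])=k$, which means that $G_{A_1}\cap\dots\cap G_{A_\ell}=0$. By Theorem 3, $C$ is MDS$(\ell)$.

**Running time.** Shoup's deterministic algorithm [15] finds an irreducible polynomial of prescribed degree over a given finite field. Its running time is polynomial in that degree, the characteristic, and the logarithm of the field size. We use it to construct $\mathbb F_q$, $z$, $w$ and $\theta$.

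A basis of $\mathcal P_{\eta^*}$ is then found by solving $Dm+r$ linear equations in $k+Dm+r$ unknowns, over an extension of $\mathbb F_q$ of degree $c(\ell)k_*$. Evaluating this basis at $\alpha_1,\dots,\alpha_n$ gives $G$. All these steps fit within the stated time bound. ∎

## References

1. P. Beelen, S. Puchinger, J. Rosenkilde. Twisted Reed–Solomon codes. *IEEE Trans. Inf. Theory*, 2022.
2. J. Brakensiek, S. Gopi, V. Makam. Lower bounds for maximally recoverable tensor codes and higher order MDS codes. *IEEE Trans. Inf. Theory*, 2022.
3. R. M. Roth. Higher-order MDS codes. *IEEE Trans. Inf. Theory*, 2022.
4. J. Brakensiek, S. Gopi, V. Makam. Generic Reed–Solomon codes achieve list-decoding capacity. *STOC*, 2023.
5. J. Brakensiek, M. Dhar, S. Gopi. Improved field size bounds for higher order MDS codes. arXiv:2212.11262.
6. C. Shangguan, I. Tamo. Combinatorial list-decoding of Reed–Solomon codes beyond the Johnson radius. arXiv:1911.01502.
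7. A. Chatterjee, S. Ghosh, Z. Guo, R. Gurjar, R. Raj, Z. Zhang. Deterministic constructions of Reed–Solomon codes beyond the Johnson bound. arXiv:2610.31922.
8. *Explicit higher order MDS codes of dimension three in every characteristic.* arXiv:2612.07795.
9. Y. Chen, Z. Zhang. Explicit folded Reed–Solomon and multiplicity codes achieve relaxed generalized Singleton bounds. arXiv:2408.15925.
10. O. Alrabiah, R. Goyal, V. Guruswami. ECCC report on explicit capacity-achieving Reed–Solomon codes, 2026, as described in [7].
11. V. Guruswami, S. Kopparty. Explicit subspace designs. *Combinatorica*, 2016.
12. V. Guruswami, C. Xing. List decoding Reed–Solomon, algebraic-geometric, and Gabidulin subcodes up to the Singleton bound. *STOC*, 2013.
13. S. Lovett. MDS matrices over small fields: a proof of the GM-MDS conjecture. *FOCS*, 2018. Independently: H. Yildiz, B. Hassibi. Optimum linear codes with support-constrained generator matrices over small fields. *IEEE Trans. Inf. Theory*, 2019.
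14. L. Lovász. Flats in matroids and geometric graphs. In *Combinatorial Surveys*, Academic Press, 1977.
15. V. Shoup. New algorithms for finding irreducible polynomials over finite fields. *Math. Comp.*, 1990.
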